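# Conservativity of strict units and strict associativity in the type theory of weak ω-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The type theories $\mathrm{CaTT}_{su}$ and $\mathrm{CaTT}_{sua}$ extend the type theory $\mathrm{CaTT}$ of weak ω-categories with computation rules that make units, respectively units and associativity, strict. We prove that both are conservative over $\mathrm{CaTT}$ in every context. Previously this was known only for pasting contexts. It follows that every Batanin–Leinster weak ω-category is equivalent to a strictly unital and associative one. The proof divides the syntax of the weak theory by its canonical equivalences, obtains a space-valued model of the strict theory, and concludes by soundness.

## 1. Introduction

Weak ω-categories can be described by a dependent type theory. In the theory $\mathrm{CaTT}$ of Finster and Mimram [FM17], a context lists generating cells, a type specifies a source and a target, and a term is a cell built from the generators. Its models are the weak ω-categories of Batanin and Leinster [BFM24, DFMRV24]. The theory has no computation rules, so even elementary arguments are dominated by unitors and associators. The extension $\mathrm{CaTT}_{su}$ [FRVR22] makes the unit laws judgemental, and $\mathrm{CaTT}_{sua}$ [FRV24] does the same for units and associativity. In both, interchange remains weak.

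One wants such rules to prove nothing new. We call the extension *conservative* if, whenever $\Gamma$ and $A$ are a context and a type of $\mathrm{CaTT}$ and the extension derives $\Gamma\vdash t:A$, some $\mathrm{CaTT}$ term of type $A$ is judgementally equal to $t$. This is known when $\Gamma$ is a pasting context [FRVR22, Ric24], and those works leave the general case open. The general case is the one needed in practice: already the Eckmann–Hilton argument takes place outside pasting contexts. It is also tied to the *semistrictification problem*, which asks whether every weak ω-category is equivalent to a model of the extension. The classical result of this kind is the coherence theorem for tricategories [GPS95].

For Martin-Löf type theory there is a method for such questions. It is due to Hofmann [Hof95], and Spadetto [Spa25] carried it over to theories without computation rules. One singles out *canonical equivalences*, proves that parallel ones are homotopic, and divides the weak syntax by them. The quotient models the strong theory. Soundness interprets each strong term there, and a representative of the interpretation is the required weak term. In [Spa25], uniqueness of canonical equivalences comes from a restriction to h-sets.

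**In this paper** we apply this method to $\mathrm{CaTT}$, where no such restriction is available, and prove conservativity (Theorem 6.1) and semistrictification (Corollary 6.2) for both extensions. We call a cell *canonical* if the computation rules turn it into an identity. Uniqueness of canonical cells in an arbitrary context is itself an instance of conservativity, so we use it only over pasting schemes. We replace the quotient set by a homotopy quotient, which makes sense without uniqueness. We take it one dimension at a time, from the top down, so that the equations needed to transport along canonical cells have been imposed at earlier stages. The result is a model with values in spaces, and we show that soundness extends to such models.

Bocquet [Boc23] proposed replacing Hofmann's congruence by a higher one, for type theories with identity types. Our quotient is a relative form of Rezk's completion [Rez01]. Lemma 4.2 extends the rehydration theorem of [FRVR22, Ric24], and our construction of free algebras by adjoining fillers follows Nikolaus [Nik11] and Bourke [Bou20]. Strictly unital operadic higher categories appear earlier in [BCW13]. The semistrictification theorems of Henry [Hen18] and of Chanavat and Hadzihasanovic [CH25] go in the other direction, in which units are weak. The recent work [Ope26] on the homotopy hypothesis concerns groupoids over freely generated theories, and we do not use it.

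**Structure of the paper.** Section 2 recalls the three theories. Section 3 proves soundness for models in spaces. Section 4 studies canonical cells over pasting schemes. Section 5 makes the weak syntax into a model of the strict theory, and Section 6 deduces conservativity.

### 1.1. Preliminary conventions and terminology

Spaces are ∞-groupoids, and their limits and colimits are homotopical. Sets are discrete spaces. We write $|-|$ for the realisation of simplicial spaces, which commutes with finite products and with base change along maps of spaces. We also use *descent* [Lur09, 6.1.3.9]: if a map $E_\bullet\to B_\bullet$ gives a pullback square at every vertex $[0]\to[m]$, then $E_0\simeq B_0\times_{|B|}|E|$. Segal spaces and their invertible arrows are as in [Rez01].

We write $D_n$, $\partial D_n$ and $\mathrm{sk}_kA$ for discs, their boundaries and skeleta. If $A$ is a globular set and $\mathcal X$ a globular space, $\mathrm{Map}(A,\mathcal X)$ is the limit of the spaces $\mathcal X(D_n)$ over the cells of $A$. A map $\mathcal X\to\mathcal Y$ *lifts $n$-cells* if
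$$\mathcal X(D_n)\to \mathrm{Map}(\partial D_n,\mathcal X)\times_{\mathrm{Map}(\partial D_n,\mathcal Y)}\mathcal Y(D_n)$$
is surjective on components. Such maps are closed under composition. A map of globular sets that lifts $n$-cells for all $n$ is a *trivial fibration*.

## 2. Recap on pasting schemes and on the three theories

### 2.1. Pasting schemes

A *pasting scheme* is a finite planar rooted tree $A=[r](A_1,\dots,A_r)$, with $r\ge0$. We put $\Sigma A=[1](A)$. The tree determines a globular set, with objects $0,\dots,r$ and with $A_i$ as the cells from $i-1$ to $i$. Its $n$-cells are the *sectors* at vertices of height $n$, that is, the gaps before, between and after the branches. Linear trees are discs.

Let $A^*$ be the free strict ω-category on a globular set $A$. Let $\Theta$ be the category of pasting schemes and strict ω-functors $A^*\to B^*$. By [Ber07], a map $[r](A_i)\to[r'](B_j)$ consists of a monotone *object map* $\gamma:[r]\to[r']$ and of components $A_i\to B_j$ for $\gamma(i-1)<j\le\gamma(i)$. In this case the branch $i$ *covers* the branch $j$.

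A map is *inert* if it comes from a map of globular sets, which is then the inclusion of a *subscheme*. It is *active* if $\gamma$ preserves endpoints and all components are active. Every map factors uniquely as an active map followed by an inert one. If $\dim B\le n$ there is exactly one active map $D_n\to B$, the *total composite*. The *support* of a cell of $B^*$ is the subscheme of which it is the total composite.

### 2.2. Structural operations

Choose a linear branch at a vertex of $A$ and replace it by $p\ge0$ branches, none taller than it. The corresponding *elementary insertion* is the active map that sends the top cell of the old branch to the total composite of the new ones and changes nothing else. An *elementary pruning* is the special case that deletes one leaf.

Each theory comes with a class $\mathcal E$ of active maps and a notion of *base algebra*.

| Theory | $\mathcal E$ | Base algebras |
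|---|---|---|
| $\mathrm{CaTT}$ | identities | globular sets |
| $\mathrm{CaTT}_{su}$ | composites of elementary prunings | reflexive globular sets |
| $\mathrm{CaTT}_{sua}$ | composites of elementary insertions | strict ω-categories without the interchange axiom |

In the last two cases we identify a cell with its identities, and its *dimension* is the least possible one. In the last case there are strictly associative and unital compositions $*_k$, preserved by $j$-sources and $j$-targets for $j>k$.

A *diagram* is a globular map from a pasting scheme to an algebra. In the third case, a diagram $\sigma:\Sigma^hA\to Z$ has a *standard composite* $\langle\sigma\rangle$. It is the given $h$-cell if $A=D_0$. Otherwise it is
$$\langle\sigma_1\rangle*_h\dots*_h\langle\sigma_r\rangle,$$
where $\sigma_i:\Sigma^{h+1}A_i\to Z$ is the restriction to the $i$-th branch. In the first two cases only discs have standard composites.

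Let $j$ be inert and $e$ elementary. If the subscheme $j$ misses the replaced branch, then $ej$ is inert. Otherwise the active part of $ej$ is the elementary map that replaces what remains of the branch by the correspondingly truncated trees. Hence the maps whose active part lies in $\mathcal E$ form a subcategory $\mathcal I\subseteq\Theta$.

These maps act on diagrams in base algebras. The value of $\sigma f$ at a cell $x$ is the standard composite of $\sigma$ over the support of $f(x)$. The action is functorial, because the associativity and unit laws give $\langle\sigma e\rangle=\langle\sigma\rangle$ for elementary $e$.

### 2.3. The theories

We present a theory $P$ by its algebras, in stages $P_0,P_1,\dots$. The $P_0$-algebras are the base algebras, and $P_n(A)$ is the free algebra on a globular set $A$. Strict ω-categories are algebras at every stage, so each cell of $P_n(A)$ has a *shadow* in $A^*$.

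A *full pair* of dimension $n\ge1$ is a triple $(\Delta,s,t)$ as follows. The scheme $\Delta$ has dimension at most $n$, and $s,t$ are parallel $(n-1)$-cells of $P_{n-1}(\Delta)$ whose shadows are the source and target of the total composite $D_n\to\Delta$. A $P_n$-algebra is a $P_{n-1}$-algebra $Z$ with an $n$-cell
$$\mathrm{coh}(\Delta,s,t)[\sigma]:s[\sigma]\to t[\sigma]$$
for every such pair and every $\sigma:\Delta\to Z$.

For $\mathrm{CaTT}$ there are no equations. For the other two theories we impose the following.

- **(E1)** $\mathrm{coh}(\Delta,s,t)[\sigma e]=\mathrm{coh}(\Delta',es,et)[\sigma]$ for $e:\Delta\to\Delta'$ in $\mathcal E$.
- **(E2)** $\mathrm{coh}(\Delta,s,s)[\sigma]$ is the identity on $s[\sigma]$.
- **(E3)** $\mathrm{coh}(\Delta,s,t)[\sigma]=\langle\sigma\rangle$ if $\Delta$ has a standard composite and $s,t$ are its source and target.

Fullness is the support condition of $\mathrm{CaTT}$. Equation (E1) is pruning or insertion, (E2) is endo-coherence removal, and (E3) for discs is disc removal. In [FRVR22, FRV24], identities and standard composites are particular coherences, and the rules make them satisfy the axioms of base algebras. We have only given them names, which (E2) and (E3) identify with those coherences. So the $P$-algebras are the models of the three theories.

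A *cell complex* is obtained from the empty algebra by a possibly transfinite sequence of attachments of generators along maps $\partial D_n\to Z$. A context determines a finite cell complex, whose cells are the terms in that context up to judgemental equality.

We write $T$ for $\mathrm{CaTT}$ and $U$ for either extension. Every $U$-algebra is a $T$-algebra. We write $L$ for the left adjoint of the forgetful functor and $q:X\to LX$ for the unit.

### 2.4. Models in spaces

For any stage $P$, let $\Theta_P$ be the category of pasting schemes and homomorphisms $P(A)\to P(B)$. A presheaf of spaces $\mathcal X$ on $\Theta_P$, or on $\mathcal I$, is *Segal* if $\mathcal X(A)\to\mathrm{Map}(A,\mathcal X)$ is always an equivalence. Every algebra $Z$ has a Segal nerve $\nu Z$, whose elements are the diagrams in $Z$.

## 3. Soundness for models in spaces

We show that a cell complex keeps its universal property among Segal presheaves.

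### 3.1. Normal forms of diagrams

**Lemma 3.1.** *Every cell complex $Z$ of base algebras has a class of* irreducible *diagrams with the following properties.*

1. *Every diagram factors uniquely as $\sigma=\sigma_0f_\sigma$, with $f_\sigma\in\mathcal E$ and $\sigma_0$ irreducible. We call $\sigma_0$ its normal form.*
2. *The irreducible diagrams whose scheme is a disc are the generators.*
3. *There is a well-founded order in which an irreducible diagram comes after the normal forms of its restrictions to proper subschemes.*
4. *Attaching generators of dimension at least $n$ gives an injective map, which is bijective below dimension $n$ and preserves and reflects irreducibility.*

*Proof.* For $\mathrm{CaTT}$, all diagrams are irreducible. For $\mathrm{CaTT}_{su}$, a diagram factors through a pruning exactly when all cells at the deleted vertices are identities. So there is a largest such pruning, and the irreducible diagrams are those where it is trivial. In both cases we order by the number of vertices.

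Consider $\mathrm{CaTT}_{sua}$. Every cell is uniquely either a generator or a composite $z_1*_k\dots*_kz_p$, with $p\ge2$, of cells of dimension greater than $k$ that are not themselves $k$-composites. To see this, construct the set of such expressions by induction on dimension. Composability and boundaries involve only the part already constructed, and composition concatenates lists and omits units. The result is a base algebra with the universal property of $Z$.

For a cell $z$ and $h\ge0$, define a diagram $H_h(z)$ of shape $\Sigma^h\Delta$. If $\dim z\le h$, it is $z$ regarded as an $h$-cell. Otherwise write $z=z_1*_h\dots*_hz_p$ with $p\geq1$ factors as above, and let $H_h(z)$ be the row of the diagrams $H_{h+1}(z_j)$. Then $\langle H_h(z)\rangle=z$. The irreducible diagrams are the $H_0(z)$. This gives (2) and (4).

For $\sigma:\Sigma^hA\to Z$ we define $f_\sigma$ by recursion on $A$, so that $\sigma=H_h(\langle\sigma\rangle)f_\sigma$. First apply $f_{\sigma_i}$ in each branch. Let $p_i$ be the number of factors of $\langle\sigma_i\rangle$ for $*_h$. If $p_i\ne1$, then $H_{h+1}(\langle\sigma_i\rangle)$ is a disc. Replace that branch by the $p_i$ branches of $H_h(\langle\sigma_i\rangle)$, using an elementary insertion. Uniqueness of factors shows that the resulting row is $H_h(\langle\sigma\rangle)$.

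By construction, $f_\sigma$ is the identity when $\sigma$ is irreducible. Moreover $f_{\sigma e}=f_\sigma e$ for elementary $e$. If $e$ acts inside a branch, this follows by induction. If $e$ replaces a linear branch at height $h$, the two maps agree on the other branches. On that branch, both are active maps from a disc onto the same subscheme, so they agree too. This proves (1).

For (3), let $\mu(z)$ be the multiset of dimensions of the generators occurring in the expression of $z$. Order irreducible diagrams by $\mu\langle\sigma\rangle$, in the multiset order. For any diagram, $\mu\langle\sigma\rangle$ is at most the sum of $\mu$ over the leaves. For an irreducible diagram equality holds, and a leaf of height $\ell$ carries a cell of dimension $\ell$. Passing to a proper subscheme deletes branches, and creates leaves only at vertices that have lost a branch. A new leaf carries a cell of lower dimension than a deleted one, so the sum strictly decreases. ∎

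### 3.2. Attaching cells

**Proposition 3.2 (Soundness).** *Let $P$ be a finite stage of one of the theories. Let $Z$ be a cell complex, and let $Z'$ be obtained by attaching generators along maps $\partial D_{n_i}\to Z$.*

*(a) As a map of base algebras, $Z\to Z'$ is a composite of attachments of generators of dimension at least $\min n_i$.*

*(b) For every Segal presheaf $\mathcal X$ on $\Theta_P$, the following map is an equivalence:*
$$\mathrm{Map}(\nu Z',\mathcal X)\to\mathrm{Map}(\nu Z,\mathcal X)\times_{\prod_i\mathrm{Map}(\partial D_{n_i},\mathcal X)}\prod_i\mathcal X(D_{n_i}).$$

*Proof.* We begin with a reduction. Let $R$ be a functor from Segal presheaves to an ∞-category $\mathcal A$, commuting with underlying globular spaces, such that $R\nu\varnothing$ is initial. Suppose that (b) holds for the functors $\mathrm{Map}_{\mathcal A}(R\nu-,\mathcal Y)$, for all $\mathcal Y\in\mathcal A$. We claim that (b) then holds as stated.

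Put $\mathcal N\mathcal Y(A)=\mathrm{Map}_{\mathcal A}(R\nu P(A),\mathcal Y)$. Building $P(A)$ from the cells of $A$ gives $\mathcal N\mathcal Y(A)\simeq\mathrm{Map}(A,\mathcal Y)$. Since $\nu P(A)$ is representable, there is a natural map $\mathcal X\to\mathcal NR\mathcal X$, and it is an equivalence by the Segal condition. Hence
$$\mathrm{Map}(\nu Z,\mathcal X)\to\mathrm{Map}_{\mathcal A}(R\nu Z,R\mathcal X)$$
has a retraction, natural in $Z$ and compatible with evaluation on cells. The map in (b) is therefore a retract of an equivalence.

We now argue by induction on the stage.

*The base stage.* Part (a) is trivial. Let $\mathcal A$ consist of the Segal presheaves on $\mathcal I$, and let $R$ be restriction.

Let $\partial^\circ\Delta\subseteq\mathcal I(-,\Delta)$ consist of the maps that are not active. Each of them factors through a least proper subscheme, so $\partial^\circ\Delta$ is the homotopy colimit of the representables on the proper subschemes. Likewise, the homotopy colimit of these subschemes as globular spaces is their union. The union is $\Delta$ unless $\Delta$ is a disc. Thus, for $\mathcal Y\in\mathcal A$, the map $\mathcal Y(\Delta)\to\mathrm{Map}(\partial^\circ\Delta,\mathcal Y)$ is an equivalence if $\Delta$ is not a disc. For a disc it is restriction to the boundary.

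Well-order the irreducible diagrams of $Z'$ that do not lie in $Z$, with the new generators first and compatibly with Lemma 3.1(3). Filter $R\nu Z'$ by normal forms. The step for $\sigma:\Delta\to Z'$ adds the elements $\sigma f$ with $f\in\mathcal E$, each exactly once. The restriction of $\sigma$ to $\partial^\circ\Delta$ is already present. So the step is a pushout of the monomorphism $\partial^\circ\Delta\to\mathcal I(-,\Delta)$. By Lemma 3.1(2), only the generators affect maps into $\mathcal Y$, which gives (b).

*The inductive step.* Let $P=P_n$ and $Q=P_{n-1}$. The full pairs of dimension $n$ form a category, whose arrows are the maps $e:(\Delta,s,t)\to(\Delta',es,et)$ with $e\in\mathcal E$. Call a pair *trivial* if (E2) or (E3) prescribes its value. Arrows out of trivial pairs lead to trivial pairs, and the prescribed values are natural.

For a Segal presheaf $\mathcal Y$ on $\Theta_Q$, let $K\mathcal Y$ be the colimit of the spaces $\mathcal Y(\Delta)$ over all full pairs. Let $K^\circ\mathcal Y$ be the colimit over the trivial ones. Prescribed values and boundaries give a natural square
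$$\begin{array}{ccc}K^\circ\mathcal Y&\longrightarrow&\mathcal Y(D_n)\\ \downarrow&&\downarrow\\ K\mathcal Y&\longrightarrow&\mathrm{Map}(\partial D_n,\mathcal Y).\end{array}$$
Let $\mathcal A$ be the ∞-category of such $\mathcal Y$ equipped with a diagonal filler of this square. Restriction, together with the coherence operations, defines $R$.

Let $Z$ be a cell complex of $Q$-algebras, hence of base algebras. Then $K\nu Z$ is the classifying space of the category of quadruples $(\Delta,s,t,\sigma)$. By Lemma 3.1(1), each component has a terminal object, in which $\sigma$ is irreducible. The trivial quadruples in a component either include that object or do not exist. Therefore
$$K\nu Z\simeq K^\circ\nu Z\sqcup I(Z),$$
where $I(Z)$ is the set of quadruples with a non-trivial pair and an irreducible diagram.

So a $P$-structure on $Z$ is a choice of filler for each $\iota\in I(Z)$. A map $R\nu Z\to\mathcal Y$ in $\mathcal A$ is a map $\varphi$ of presheaves on $\Theta_Q$ together with one path for each $\iota$. This path lies over the boundary and joins the image of the filler of $\iota$ to the filler of $\varphi\iota$ in $\mathcal Y$.

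Now let $Z$ be a $P$-algebra which is a cell complex of $Q$-algebras. Put $Z^{-1}=Z$, and let $Z^0$ be obtained by attaching the given generators in $Q$-algebras. Obtain $Z^{i+1}$ from $Z^i$ by attaching a filler for each element of $I(Z^i)\setminus I(Z^{i-1})$. By Lemma 3.1(4), the union $Z'$ is a $P$-algebra.

Let $M_i$ be the space of maps $\nu Z^i\to\mathcal Y$ with paths for the elements of $I(Z^{i-1})$. By the inductive hypothesis, $M_0$ is the pullback in (b). A point of a fibre of $M_{i+1}\to M_i$ consists of cells, each with a path to a given cell, so the fibres are contractible. Hence
$$\mathrm{Map}_{\mathcal A}(R\nu Z',\mathcal Y)=\lim M_i\simeq M_0.$$

Taking $\mathcal Y$ to be a nerve shows that $Z'$ is the required attachment in $P$-algebras. In particular, by induction on attachments, every cell complex of $P$-algebras is one of $Q$-algebras. Part (a) follows, since new elements of $I$ appear only if $\min n_i\le n$. Part (b) follows from the reduction. ∎

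**Remark 3.3.** Start the same construction with $Z=\varnothing$ and with $Z^0$ a given cell complex of $Q$-algebras. It shows that the free $P_n$-algebra on $Z^0$ is obtained by attaching $n$-cells. Hence stages after the $N$-th do not change cells of dimension at most $N$.

*From now until the end of Section 5 we fix $N$, and $T$ and $U$ denote the $N$-th stages.*

**Corollary 3.4.** *Let $X$ be a finite cell complex of $T$-algebras and $\mathcal X$ a Segal presheaf on $\Theta_U$. Restriction along $q$ is an equivalence*
$$\mathrm{Map}_{\Theta_U}(\nu LX,\mathcal X)\simeq\mathrm{Map}_{\Theta_T}(\nu X,\mathcal X).$$

*Proof.* Apply Proposition 3.2(b) to both sides, one generator at a time. ∎

**Corollary 3.5.** *For globular sets $E\subseteq B$, the maps $T(E)\to T(B)$ and $U(E)\to U(B)$ are injective. A cell of $T(B)$ lies in $T(E)$ if its shadow lies in $E^*$. In particular $T(B)$ and $T(\mathrm{sk}_kB)$ agree up to dimension $k$.*

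*Proof.* Injectivity follows from Proposition 3.2(a) and Lemma 3.1(4). The second claim follows by induction on terms, because the shadow of $\mathrm{coh}(\Delta,s,t)[\sigma]$ involves every cell of $B$ involved in the shadow of a value of $\sigma$. ∎

## 4. Canonical equivalences over pasting schemes

A *marked scheme* is a pasting scheme $B$ with a set of marked non-root vertices, closed under passing to descendants. A cell is marked if its vertex is. Marked cells are the variables that will stand for canonical cells. Deleting the marked vertices gives a composite of prunings $c:B\to\bar B$. Subschemes carry the induced marking.

Define the $U$-algebra
$$V(B)=B^*\times_{\bar B^*}U(\bar B).$$
Let $v:T(B)\to V(B)$ send a cell $w$ to the pair consisting of its shadow and $cq(w)$.

**Lemma 4.1.** *Let $\dim\Delta\le n$. Let $\Delta^+$ be obtained by inserting, in every sector of height less than $n$, a marked linear branch reaching height $n$. If $E$ is a marked scheme with $\dim E\le n$, every active $g:\Delta\to\bar E$ lifts to an active $g^+:\Delta^+\to E$ with $cg^+=gc$.*

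*Proof.* We use induction on $n$, the case $n=0$ being trivial. Let $\gamma$ be the object map of $g$. Each object $i$ of $\Delta$ has two preimages in $\Delta^+$. Send the first to the first object of $E$ over $\gamma(i)$ if $i$ is least in its fibre of $\gamma$, and otherwise to the last such object. Send the second to the last such object.

Every branch of $E$ is now covered by exactly one branch of $\Delta^+$. If the covering branch is an inserted one, the covered branch is marked, and we use its total composite. If the covering branch is $\Delta_i^+$, we use the inductive hypothesis. We apply it to the component of $g$ when the covered branch is unmarked, and to $\Delta_i\to D_0$ when it is marked. ∎

**Lemma 4.2.** *For every marked scheme $B$, the map $v$ lifts $n$-cells for all $n\le N$.*

*Proof.* We use induction on $n$, for all $B$ at once. On objects $v$ is bijective. Let $s,t$ be parallel $(n-1)$-cells of $T(B)$, and let $(a,u):vs\to vt$. Let $E$ be the support of $a$. By Corollary 3.5, $(E,s,t)$ is a full pair. The cell $w_0=\mathrm{coh}(E,s,t)$ has shadow $a$, and by (E1),
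$$cq(w_0)=\mathrm{coh}(\bar E,cqs,cqt).$$
We argue by induction on a term representing $u$.

If $u$ is an identity, then $cqs=cqt$ in $U(\bar E)$ by Corollary 3.5. So $w_0$ is a lift by (E2). If $u$ is an $n$-dimensional variable, then $\bar E=D_n$, and $w_0$ is a lift by (E3).

Otherwise $u=\mathrm{coh}(\Delta,b,b')[\tau]$, since standard composites are coherences by (E3). The shadow of $\tau$ factors through an active map $\Delta\to\bar E$. Lift this to $\Delta^+\to E$ by Lemma 4.1. Together with $\tau c$, the lift defines a diagram $\Delta^+\to V(B)$.

Lift that diagram cell by cell to $\tau^+:\Delta^+\to T(B)$. For cells of dimension less than $n$ we use the induction on $n$. For marked $n$-cells we use the identity case, and for unmarked ones the induction on $u$. By the induction on $n$ applied to $\Delta^+$, we can also lift $(b,b')$ to a full pair $(b^+,b'^+)$ in $T(\Delta^+)$. By (E1), the cell
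$$w=\mathrm{coh}(\Delta^+,b^+,b'^+)[\tau^+]$$
satisfies $vw=(a,u)$.

It remains to correct the boundary of $w$. Suppose that it agrees with the required boundary below dimension $j<n$. The required $j$-source and that of $w$ are parallel and have the same image under $v$. By the identity case, they are joined by a cell that $v$ sends to an identity. The same holds for the $j$-targets. Whisker $w$ on both sides by these two cells. The boundary is now correct in dimension $j$. The image under $v$ is unchanged, since by (E1) and (E3) whiskering by identities is trivial in a $U$-algebra. Doing this for $j=0,\dots,n-1$ completes the proof. ∎

## 5. Making the weak syntax into a model of the strict theory

Fix a finite cell complex $X$ of $T$-algebras and put $Y=LX$. A cell of $X$ is *canonical* if it lies over an identity of $Y$. We use the same word for cells of the models over $Y$ constructed below.

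### 5.1. Intermediate theories

For $0\le k\le N$ we define a category $\mathcal K_k$, which is weak up to dimension $k$ and strict above it. Its objects are the marked schemes whose marked vertices have height at most $k+1$. A morphism $f:A\to B$ consists of:

- a map $f^\Theta:A\to B$ of $\Theta$;
- a map $f^U:\bar A\to\bar B$ of $\Theta_U$, whose shadow satisfies $\mathrm{sh}(f^U)\,c=c\,f^\Theta$;
- a lift $f^T:\mathrm{sk}_kA\to T(B)$, along $v$, of the diagram $A\to V(B)$ that these two define.

Composition is componentwise, which makes sense by Corollary 3.5. Inert maps respecting the markings are morphisms, as are all inert maps out of unmarked discs. There is a functor $\Theta_T\to\mathcal K_k$ with values in unmarked schemes. The unmarked schemes in $\mathcal K_0$ span a copy of $\Theta_U$.

The algebra $Y$ gives a presheaf $A\mapsto\mathrm{Hom}(\bar A,Y)$ on $\mathcal K_k$.

**Definition 5.1.** A *$k$-model* is a presheaf of spaces $\mathcal X$ on $\mathcal K_k$, with a map to this presheaf, such that for every $A$
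$$\mathcal X(A)\simeq\mathrm{Map}(A,\mathcal X)\times_{\mathrm{Hom}(A,Y)}\mathrm{Hom}(\bar A,Y).$$
Thus $\mathcal X(A)$ is the space of diagrams whose marked cells are canonical.

There is an $N$-model $\mathcal X^N$ whose value at $A$ is the set of pairs
$$\sigma:\bar A\to Y,\qquad \tau:\mathrm{sk}_NA\to X,\qquad\text{with }q\tau=\sigma c\text{ on }\mathrm{sk}_NA.$$
The evident map $\nu X\to\mathcal X^N$ of presheaves on $\Theta_T$ lies over $Y$ and is bijective on cells of dimension at most $N$.

In the next three subsections, $1\le k\le N$ and $\mathcal X$ is a $k$-model. We divide $\mathcal X$ by its invertible canonical $(k+1)$-cells and obtain a $(k-1)$-model.

### 5.2. A formula for the quotient

Deleting the marked leaves of height $k+1$ defines a functor $\pi:\mathcal K_k\to\mathcal K_{k-1}$. Indeed, $f^\Theta$ sends such a leaf to a cell whose support contains only marked $(k+1)$-cells, so $f^\Theta$ descends. We keep $f^U$ and restrict $f^T$.

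For $A\in\mathcal K_{k-1}$, let $A[m]\in\mathcal K_k$ be obtained by inserting $m$ marked leaves in every sector of height $k$. Each $k$-cell of $A$ becomes a chain with $m+1$ vertices. A monotone map $[m]\to[m']$ acts on these vertices. It induces a morphism $A[m]\to A[m']$, which absorbs the ends of each chain into the neighbouring unmarked branches and has the identity as $U$-component. So $A[\bullet]$ is a cosimplicial object, and $\pi A[\bullet]$ is constant at $A$.

**Lemma 5.2.** *For every presheaf $\mathcal Z$ on $\mathcal K_k$, the left Kan extension satisfies $(\pi_!\mathcal Z)(A)\simeq|\mathcal Z(A[\bullet])|$.*

*Proof.* Both sides preserve colimits, so we may assume that $\mathcal Z$ is represented by $B$. Fix $g:A\to\pi B$. We must show that the simplicial set $F$ of morphisms $f:A[m]\to B$ with $\pi f=g$ is contractible. Necessarily $f^U=g^U$.

Consider first the possible maps $f^\Theta$. Below height $k$ they agree with $g^\Theta$. Suppose that a vertex of $A$ of height $k$ covers a vertex of $\pi B$, with object map $\gamma:[r]\to[r']$. Let $n_j$ be the number of leaves deleted from the $j$-th sector of the latter vertex. The corresponding component of $f^\Theta$ has as object map an arbitrary monotone map of ordinal sums
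$$[m]\star\dots\star[m]\to[n_0]\star\dots\star[n_{r'}]$$
over $\gamma$. The rest is determined: components into marked leaves are unique, and the others are those of $g^\Theta$.

So the possible $f^\Theta$ form a finite product $F^\Theta$ of simplicial sets $m\mapsto\mathrm{Hom}([m]^{\star s},[n_j])$. Each factor is a point or an edgewise subdivision of a simplex. Hence $F^\Theta$ is contractible.

Below dimension $k$, the map $f^T$ is prescribed by $g^T$. It remains to choose, independently for each $k$-cell of $A$ and each $i\in[m]$, a cell of $T(B)$ with prescribed boundary and prescribed image under $v$. Such cells exist by Lemma 4.2. Since the choices concern only the vertices $i$, the map $F\to F^\Theta$ is a trivial Kan fibration. ∎

### 5.3. Invertible canonical cells

Put $\mathcal W_m=\mathcal X(D_k[m])$. This is a Segal space over $\mathrm{Map}(\partial D_k,\mathcal X)$. Its objects are $k$-cells and its arrows are canonical $(k+1)$-cells.

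Let $\mathcal X^+(B)\subseteq\mathcal X(B)$ be the union of the components in which every marked leaf of height $k+1$ is an invertible arrow of $\mathcal W$. Put $\mathcal W^+_m=\mathcal X^+(D_k[m])$.

**Lemma 5.3.** *The spaces $\mathcal X^+(B)$ form a subpresheaf of $\mathcal X$.*

*Proof.* Let $f:D_k[1]\to B$ and $z\in\mathcal X^+(B)$. We must show that $f^*z$ is invertible. Let $s,t$ be the two $k$-cells of $f^T$, and let $E$ be the support of the shadow of $s$. Then $\dim E\le k$, and $s\in T(E)$ by Corollary 3.5.

By the description in Lemma 5.2, $f^\Theta$ traverses a chain of marked leaves at each $k$-cell of $E$. These chains define $h:E[1]\to B$, which sends $k$-cells to variables. Applying $s$ to each of the $m+1$ copies of $E$ defines a cosimplicial map $s_m:D_k[m]\to E[m]$. Its $\Theta$-component is the total composite and its $U$-component is $cqs$.

Over a fixed $(k-1)$-skeleton and a fixed diagram in $Y$, the simplicial space $\mathcal X(E[\bullet])$ is a product of fibres of $\mathcal W$. The components of the arrow $h^*z$ are composites of invertible arrows, so $h^*z$ is invertible. Its image $(hs_1)^*z$ under the map of Segal spaces $s_\bullet^*$ is therefore invertible.

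The morphisms $hs_1$ and $f$ have the same $\Theta$- and $U$-components and the same source $s$. Let $t'$ be the target of $hs_1$. The triple $(s,t',t)$ defines a morphism $D_k[2]\to B$. It exhibits $f^*z$ as the composite of $(hs_1)^*z$ with the arrow given by $(t',t)$ and an identity shadow. This last arrow is invertible, as witnessed by the triples $(t',t,t')$ and $(t,t',t)$. ∎

### 5.4. The quotient model

Put $\mathcal X'=\pi_!\mathcal X^+$. The map to $Y$ descends to $\mathcal X'$. On unmarked schemes $\mathcal X^+=\mathcal X$, so the unit gives a map $\mathcal X\to\mathcal X'$ of presheaves on $\Theta_T$ over $Y$. By Lemma 5.2,
$$\mathcal X'(D_j)=\mathcal X(D_j)\quad(j<k),\qquad \mathcal X'(D_k)=|\mathcal W^+|.$$

For $A\in\mathcal K_{k-1}$, consider the square
$$\begin{array}{ccc}\mathcal X(A)&\longrightarrow&\mathcal X'(A)\\ \downarrow&&\downarrow\\ \mathrm{Map}(\mathrm{sk}_kA,\mathcal X)&\longrightarrow&\mathrm{Map}(\mathrm{sk}_kA,\mathcal X').\end{array}\tag{$*$}$$
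Its bottom map is surjective on components. We claim that it is a pullback.

Let $S_m$ be the space of diagrams $\mathrm{sk}_{k-1}A\to\mathcal X$ equipped, for each $k$-cell of $A$, with a point of $\mathcal W^+_m$ over the corresponding boundary. Then
$$S_0=\mathrm{Map}(\mathrm{sk}_kA,\mathcal X),\qquad |S_\bullet|=\mathrm{Map}(\mathrm{sk}_kA,\mathcal X').$$
By Lemma 5.2 and descent, it suffices to show that each vertex $[0]\to[m]$ induces equivalences on the fibres of $\mathcal X^+(A[\bullet])\to S_\bullet$.

A fibre is empty unless the marked cells of $A$ are canonical. This condition depends only on the image in $Y$, so it is the same at all vertices. When it holds, the fibre is a product indexed by the vertices of $A$ of height $k+1$. Write $G=\Sigma^{k+1}A'$ for the subscheme determined by such a vertex. The corresponding factor is the space of diagrams of shape $G$ with given $k$-source and $k$-target. These are the end of one chain and the start of the next.

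Let $G[m,m']$ have $m$ marked leaves in its source sector and $m'$ in its target sector. By Definition 5.1, $\mathcal X(G[\bullet,m'])\to\mathcal W$ is a right fibration of Segal spaces, and $\mathcal X(G[m,\bullet])\to\mathcal W$ is a left fibration. A vertex of $[m]$ acts on our factor by transport in these two fibrations. The transport is along invertible arrows, so it is an equivalence. This proves the claim.

Applied to $A=D_n$ with $n>k$, the square $(*)$ says that $\mathcal X(D_n)$ is the pullback of $\mathcal X'(D_n)$ along the map on $k$-boundaries. So $\mathcal X\to\mathcal X'$ lifts $n$-cells for $n>k$. For $n\le k$ this is clear from the description of $\mathcal X'(D_n)$.

Taking limits over the cells of $A$, we also find that $\mathrm{Map}(A,\mathcal X)$ is the pullback of $\mathrm{Map}(A,\mathcal X')$ along the bottom map of $(*)$. Hence the comparison map of Definition 5.1 for $\mathcal X'$ pulls back to that for $\mathcal X$. The bottom map is surjective on components, so the former is an equivalence. We have proved the following.

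**Proposition 5.4.** *The presheaf $\mathcal X'$ is a $(k-1)$-model, and $\mathcal X\to\mathcal X'$ lifts cells of all dimensions.*

Starting from $\mathcal X^N$, we apply this $N$ times and restrict the resulting $0$-model to $\Theta_U$. The outcome is as follows.

**Theorem 5.5.** *There are a Segal presheaf $\mathcal X$ on $\Theta_U$, a map $p:\mathcal X\to\nu Y$, and a map $\eta:\nu X\to\mathcal X$ of presheaves on $\Theta_T$, such that $p\eta=q$ and $\eta$ lifts $n$-cells for all $n\le N$.*

## 6. Conservativity result

We return to the full theories. Let $X$ be a finite cell complex of weak ω-categories and $Y=LX$. Let $s,t$ be parallel $(n-1)$-cells of $X$, and let $u:qs\to qt$ be a cell of $Y$. Choose $N$ at least as large as $n$ and as the dimensions of the generators. By Remark 3.3 we may work at stage $N$.

Take $\mathcal X$, $p$ and $\eta$ from Theorem 5.5. By Corollary 3.4, there is an interpretation $\rho:\nu Y\to\mathcal X$ with $\rho q\simeq\eta$. The endomorphism $p\rho$ of $Y$ satisfies $p\rho q=q$, so it is the identity.

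The homotopy $\rho q\simeq\eta$ identifies the boundary of $\rho u$ with $\eta(s,t)$. Since $\eta$ lifts $n$-cells, there is a cell $\tilde u:s\to t$ of $X$ such that $\eta\tilde u$ and $\rho u$ lie in the same component. Applying $p$, whose target is discrete, gives
$$q\tilde u=p\eta\tilde u=p\rho u=u.$$

An arbitrary cell complex is the filtered colimit of its finite subcomplexes. The functor $L$ preserves this colimit. Filtered colimits are computed on underlying globular sets, because all operations are finitary. So every lifting problem for $q$ comes from a finite subcomplex, and we obtain the main result.

**Theorem 6.1 (Conservativity).** *Let $U$ be $\mathrm{CaTT}_{su}$ or $\mathrm{CaTT}_{sua}$. For every cell complex $X$ of weak ω-categories, $q:X\to LX$ is a trivial fibration.*

*In particular, let $\Gamma$ be any context of $\mathrm{CaTT}$ and $A$ a type of $\mathrm{CaTT}$ in $\Gamma$. If $U$ derives $\Gamma\vdash t:A$, then $\mathrm{CaTT}$ derives $\Gamma\vdash\tilde t:A$ for some term $\tilde t$ that is judgementally equal to $t$ in $U$.*

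The *ω-weak equivalences* are the homomorphisms that are essentially surjective in every dimension. They include the trivial fibrations and satisfy two-out-of-three [FHM25].

**Corollary 6.2 (Semistrictification).** *Every weak ω-category $W$ admits a span of trivial fibrations $W\leftarrow X\to Y$, natural in $W$, in which $Y$ is a model of $\mathrm{CaTT}_{sua}$. For either choice of $U$, the forgetful functor from $U$-algebras to weak ω-categories induces an equivalence between the ∞-categorical localisations at the ω-weak equivalences.*

*Proof.* The small object argument gives a natural trivial fibration $CW\to W$ with $CW$ a cell complex. By Theorem 6.1, $W\leftarrow CW\to LCW$ is the required span. By two-out-of-three, $LC$ preserves ω-weak equivalences. If $W$ is a $U$-algebra, the induced map $LCW\to W$ is an ω-weak equivalence for the same reason. So $LC$ is inverse to the forgetful functor on localisations. ∎

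## 7. Conclusion

A cell constructed with strict units and strict associativity can always be constructed in the fully weak theory, in the same context and with the same boundary. Consequently, in algebraic weak ω-categories, both laws can be made strict at once and in all dimensions.

The two halves of the argument use different properties of the computation rules. The quotient needs strict units and canonical cells over pasting schemes. Soundness needs unique normal forms of diagrams, which the Eckmann–Hilton argument destroys once interchange is also strict.

The proof gives no bound on the size of $\tilde t$. Type checking and equality are decidable [FRVR22, FRV24], so $\tilde t$ can be found by enumeration. An efficient translation remains to be found.
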